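\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\F{\mathbb{F}}\def\P{\mathbb{P}}
\def\O{\mathcal{O}}\def\H{\mathcal{H}}\def\U{\mathcal{U}}\def\m{\mathfrak{m}}
\def\PGL{\mathrm{PGL}}\def\Wt{\widetilde{W}}
\def\pf{\par\smallskip\textit{Proof.}\ }\def\qed{\hfill$\square$\par}
\newcommand{\sect}[1]{\par\vspace{3ex}{\bf #1}\par\nopagebreak}
\newcommand{\para}[1]{\par\vspace{1.5ex}{\bf #1.}\ }
\title{{\large\bf Uniformization of $p$-adic orbifolds of Mumford type}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{center}\begin{minipage}{11cm}\small
We determine which $p$-adic orbifold curves, of any genus and with any number of marked points, are uniformized by a discontinuous subgroup of $\PGL(2,\C_p)$, and we classify these subgroups up to conjugacy. Kato's list of triangle groups is the case of three points on the line.
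\end{minipage}\end{center}

\sect{1. Introduction}

\para{1.1}{\sl Orbifolds of Mumford type.}
Over $\C$, every hyperbolic orbifold curve is a quotient by a Fuchsian group. Over $\C_p$, only some orbifolds have such a description, and the problem is to say which.

In this paper a {\it discontinuous group} is a finitely generated discontinuous subgroup $\Gamma\subset\PGL(2,\C_p)$, that is, one containing a Schottky group of rank $\geq0$ with finite index \cite[Ch.~I]{GvP80}. Inside $\PGL(2,K)$, with $K/\Q_p$ finite, these are the finitely generated discrete subgroups. If $\Omega\subset\P^1$ is the complement of the limit set, then $X=\Gamma\backslash\Omega$ is a Mumford curve; we count $\P^1$ and the Tate curves as such. We call $\varpi\colon\Omega\to X$ a {\it uniformization} of $X$. Two uniformizations are {\it equivalent} if they differ by a M\"obius transformation. An orbifold $(X;x_1,\dots,x_n;e_1,\dots,e_n)$, with $e_i\geq2$, is {\it of Mumford type} if $X$ has a uniformization branched exactly at the $x_i$, with indices $e_i$. Its {\it signature} is $(g;e_1,\dots,e_n)$, where $g$ is the genus of $X$.

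Mumford \cite{Mum72} settled the case $n=0$. Kato \cite{Kat99} settled the case $g=0$, $n=3$. He listed the triples that occur, found that non-spherical ones need $p\leq5$, and showed that the triple determines $\Gamma$ up to conjugacy. The relation with hypergeometric equations is explained in \cite[Ch.~III]{And03}.

For other signatures the general results start from the group. The papers \cite{Her80,vPV04,Kat05} study which graphs of groups are realized by some discontinuous group, and \cite{vPV04,Bra02} count the branch points. Unpublished work of Bradley, Kato and Voskuil, summarized in \cite[\S3]{Bra05}, writes indecomposable groups generated by torsion as amalgams of finite groups and triangle groups along cyclic groups. These results do not decide whether a {\it given} orbifold is of Mumford type. Exact conditions on the position of the branch points are known for cyclic covers of the line \cite{Bra07,Yel25}. We solve the problem in general.

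\para{1.2}{\sl Webs.}
We regard curves as Berkovich spaces with their canonical metric, normalized by $v(p)=1$. Put
$$r_m=v(m)+\frac1{p-1}\quad\text{if }p\mid m,\qquad r_m=0\quad\text{if }p\nmid m.$$

Let $W$ be a finite graph embedded in a Mumford curve $X$, possibly empty or disconnected, whose points have valency $1$, $2$ or $3$. The points of valency $3$ are its {\it vertices}. A point of valency $1$ is an {\it end} if it lies in $X(\C_p)$, and a {\it tip} otherwise. Each edge carries an integer {\it label} $\geq2$; an edge may be a circle. We impose four conditions, using Tables 1 and 2.

\begin{center}\small
{\sc Table 1}: Labels at a vertex\\[1ex]
\begin{tabular}{|l|l|l|}\hline
tame&any $p$&$(2,2,n)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, all entries prime to $p$\\\hline
wild&$p\geq7$&$a=b=2$\\
$(n;a,b)$&$p=5$&$a,b\in\{2,3\}$\\
with $p\mid n$&$p=3$&$a,b\in\{2,4,5\}$\\
&$p=2$, $4\mid n$&each of $a,b$ is $3$, $5$ or $\equiv2\bmod4$\\
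&$p=2$, $4\nmid n$&$a,b\in\{3,5\}$, or $a\equiv b\equiv2\bmod4$\\\hline
\end{tabular}
\end{center}

At a wild vertex the half-edge labelled $n$ is {\it principal} and the other two are {\it lateral}. (If all three labels are $\equiv2\bmod 4$, the choice makes no difference.)

\begin{center}\small
{\sc Table 2}: Reach $\ell$ of a half-edge, and width $\rho$ at distance $t\leq\ell$ from the vertex\\[1ex]
\begin{tabular}{|l|c|c|}\hline
half-edge&$\ell$&$\rho$\\\hline
at a tame vertex&$0$&$0$\\
$p$ odd, principal&$0$&$r_n$\\
$p$ odd, lateral&$2r_n$&$r_n-t/2$\\
$p=2$, principal&$2$&$r_n$\\
$p=2$, lateral, even label&$2v(n)$&$\max\{r_n-t/2,\ 2\}$\\
$p=2$, lateral, odd label&$2v(n)+4$&$\max\{r_n-t/2,\ (\ell-t)/3\}$\\\hline
\end{tabular}
\end{center}

\begin{itemize}
\item[(W1)] The labels at each vertex are as in Table 1. Tips occur only for $p=3$ on edges labelled $2$, and for $p=2$ on edges with odd label.
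\item[(W2)] Each edge is strictly longer than the sum of its reaches at its vertices.
\end{itemize}

Table 2 defines the {\it width} $\rho$ near the vertices. On the rest of an edge labelled $m$ we put $\rho=r_m$. A point of $W$ with $\rho>0$ is {\it simple}, with the following exceptions when $p=2$: the point $t=2v(n)-2$ of a lateral half-edge and, if the label is odd, the points with $2v(n)-2\leq t\leq\ell$. A {\it bridge} is a locally injective path in $X$, of positive length, with extremities in $W$ and interior outside $W$.

\begin{itemize}
\item[(W3)] Each tip is joined to a simple point $x$ by a bridge of length $\rho(x)$. This bridge is its {\it stalk}, and $x$ is the {\it foot}.
\item[(W4)] Every other bridge, from $x$ to $x'$, has length $>\rho(x)+\rho(x')$.
\end{itemize}

{\bf Definition.} A {\it web} on $X$ is a labelled graph satisfying (W1)--(W4).

\para{1.3}{\sl Results of this paper.}
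In \S3 we attach to every uniformization a web $W_\Gamma$. For odd $p$ it is the image of the axes of the elements of finite order. Its ends are the branch points, and their labels are the indices.

\medskip
{\bf Theorem A.} {\sl For every Mumford curve $X$ over $\C_p$, the map $\Gamma\mapsto W_\Gamma$ is a bijection from the equivalence classes of uniformizations of $X$ onto the webs on $X$. In particular:

{\rm(1)} An orbifold $(X;x_i;e_i)$ is of Mumford type if and only if $X$ is a Mumford curve carrying a web whose ends are the $x_i$, with labels $e_i$.

{\rm(2)} Conjugacy classes of discontinuous groups correspond bijectively to isomorphism classes of pairs $(X,W)$.}

\medskip
We can also list the signatures. A multiset of integers is {\it paired} if every entry has even multiplicity. The following multisets are called {\it caps}:
$$\begin{array}{ll}
p\geq7:&\{2\},\ \{3,3\},\ \{3,4\},\ \{3,5\};\\
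p=5:&\{2\},\ \{3,3\},\ \{3,4\},\ \{3,5l\};\\
p=3:&\{2\},\ \{3l,3l\},\ \{3l,f\},\ \{f,f',f''\};\\
p=2:&\{4l-2,2m\},\ \{4l\}\cup H,\ H\cup H'.
\end{array}$$
Here $l,m\geq1$, each letter $f$ stands for $4$ or $5$, and each letter $H$ stands for $\{3\}$, $\{5\}$ or a pair $\{4k,4k\}$. Unions count multiplicities.

\medskip
{\bf Theorem B.} {\sl Every signature with $g\geq1$ is that of an orbifold of Mumford type. The same holds for $(0;\mathbf e)$ if and only if one of the following is true:

{\rm(1)} $\mathbf e$ is paired, or contains two disjoint caps;

{\rm(2)} $p=5$, and $\mathbf e$ is the union of $\{3,3,5l\}$ and a paired multiset;

{\rm(3)} $p=3$, and $\mathbf e$ is the union of $\{3l,f,f'\}$ or $\{f,f',f'',f'''\}$ and a paired multiset;

{\rm(4)} $p=2$, and either {\rm(a)} the even entries of $\mathbf e$ form a non-empty paired multiset, or {\rm(b)} $\mathbf e$ is the union of $\{4l\}\cup H\cup H'$ and any number of odd entries, or {\rm(c)} $\mathbf e$ contains a cap and, outside it, an entry $\equiv2\bmod4$.}

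\medskip
{\bf Remarks.} (1) A web and its bridges lie in the skeleton of $(X;x_i)$. So for a Mumford curve $X$, being of Mumford type depends only on this metric graph and on the $e_i$.

(2) For three points on $\P^1$ the skeleton is a tripod, whose center is either a vertex or the foot of a stalk. The triples that occur are therefore those of Table 1, together with $(3l,3l,2)$ for $p=3$ and $(2l,2l,2m+1)$ for $p=2$. Each has exactly one web. This is Kato's list, spherical triples included, with his uniqueness statement. Our proof does not use his theorem.

(3) Disjoint lines in $\P^1$ with labels $m_i$ form a web exactly when their mutual distances exceed $r_{m_i}+r_{m_j}$. This is the situation of the cyclic covers in \cite{Bra07,Yel25}.

(4) For $p=3$, {\it every} orbifold of signature $(0;2,2,2,3l)$ is of Mumford type. Indeed, the point of index $3l$ and two suitable others span a tripod from whose closed principal edge the fourth point can be reached through a stalk. For $p\geq5$, four points of $\P^1$ with distinct reductions never form an orbifold of Mumford type.

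\para{1.4}{\sl Outline of the proof.}
In \S3 we examine the stabilizers of all points of $\Omega$ and show that $W_\Gamma$ is a web. The use of mirrors, and the replacements in 4.3, come from \cite{Kat99}, whose appendix contains the quotient trees of the finite groups.

In \S4 we treat webs which make up the whole skeleton. The uniformized curves with such a web are sewn from triangle orbifolds and are parametrized by a punctured polydisc. So are the bare curves satisfying (W2). We show that the forgetful map between these polydiscs is an isomorphism, which gives existence and uniqueness together.

In \S5 we reduce to this case, by cutting along annuli and by a local modification at each tip. Theorem B is proved in the appendix.

\para{1.5}{\sl Notation and conventions.}
Points of $X(\C_p)$ are {\it classical}, and $d$ is the distance between non-classical points. A {\it branch} at a point is a germ of a segment starting there. At a point of type 2, branches correspond to points of the residue curve. Stabilizers are written $G_y$, $G_\beta$. We write $Z_n$ for the cyclic group of order $n$. The dihedral group $D_n$ has the standard form $\langle\zeta_nz,1/z\rangle$, with axis $[0,\infty]$.

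\sect{2. Preliminaries}

\para{2.1}{\sl Covers of curves.}
A smooth projective curve is a Mumford curve if and only if all its residue curves are rational. Its universal topological cover is then the domain of a Schottky group, and this identification is unique up to a M\"obius transformation (\cite{Mum72}, \cite{GvP80}, \cite[\S4.4]{Ber90}).

Let $Y\to X$ be a finite Galois cover of smooth analytic curves, with group $G$, and let $y$ lie above $x$. If $y$ is not classical, $\H(y)/\H(x)$ is Galois with group $G_y$ and determines the cover near $y$ \cite[3.4.1]{Ber93}. We call its isomorphism class the {\it germ} at $x$. At a classical point the germ is the ramification index.

Along a branch $\beta$ at $y$ the map is a Galois cover of thin annuli with group $G_\beta$, and multiplies lengths by $|G_\beta|$. If $|G_\beta|$ is prime to $p$, this cover extracts a root of any coordinate. If $G_y$ acts faithfully on the residue curve, $|G_\beta|$ is the ramification index at $\beta$ of the cover of residue curves. See \cite[\S4]{ABBR15}.

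All this applies to a uniformization, since it is locally isomorphic to the finite cover $F\backslash\Omega\to X$ given by a normal Schottky subgroup $F$ of finite index.

\para{2.2}{\bf Lemma.} {\sl Two uniformizations of $X$ with the same germs are equivalent.}
\pf Take corresponding finite covers $Y_1,Y_2$, and a component $Z$ of their normalized fibre product. The maps $Z\to Y_i$ have trivial germs, so they are topological coverings. Both domains are thus Schottky uniformizations of $Z$.\qed

\para{2.3}{\bf Lemma.} {\sl Let a projective curve $X$ be obtained from finitely many open subsets of uniformized curves by identifying, in pairs, finitely many disjoint open annuli. Suppose that over identified annuli the connected components of the two uniformizations are isomorphic finite covers. Then $X$ has a uniformization with the given germs.}
\pf Pass to finite Galois covers, and take disjoint copies to make their degrees equal. They then glue to a finite cover of $X$, which is algebraic by GAGA. All its local extensions above a given point are one and the same Galois extension. Hence the Galois closure $Y$ of a component has the given germs, and is a Mumford curve. Take for $\Gamma$ the group of lifts of $\mathrm{Gal}(Y/X)$ to the universal cover of $Y$.\qed

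\para{2.4}{\sl Mirrors.}
Let $\sigma\neq1$ have finite order, and choose $z$ with $\sigma z=\zeta z$. The {\it mirror} of $\sigma$ is $M(\sigma)=[0,\infty]$. For non-classical $y$ put
$$i_\sigma(y)=v(\zeta-1)-d(y,M(\sigma)).$$
Here $v(\zeta-1)=1/p^{j-1}(p-1)$ if the order is $p^j$, and $v(\zeta-1)=0$ otherwise. The point $y$ is fixed by $\sigma$ if and only if $i_\sigma(y)\geq0$. In that case, testing on the functions $z-c$ gives
$$i_\sigma(y)=\inf\{v(\sigma f/f-1): f\in\H(y)^\times\}.\leqno(2.4.1)$$
If a finite group fixes $y$, its elements with $i_\sigma(y)>0$ form, with $1$, a normal $p$-subgroup. For $y$ of type 2 this is the kernel of the action on the residue line.

\para{2.5}{\sl Finite groups.}
The finite subgroups of $\PGL(2,\C_p)$ are $Z_n$, $D_n$, $A_4$, $S_4$, $A_5$. Isomorphic ones are conjugate, and each fixes a point $y$ of type 2.

Suppose that $G$ is not cyclic and has no non-trivial normal $p$-subgroup. It acts faithfully on the residue line at $y$ and fixes no point of it, so $y$ is its only fixed point. If $p\nmid|G|$, all mirrors pass through $y$, and their branches form three orbits, giving a tame triple of Table 1. If $p$ divides $|G|$, exactly two orbits of branches have non-trivial stabilizers, by Dickson's theorem \cite{VM80}:
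\begin{center}\small
{\sc Table 3}\\[1ex]
\begin{tabular}{|l|cccc|cc|}\hline
$p$&5&3&3&2&3&2\\
$G$&$A_5$&$S_4$&$A_5$&$A_5$&$A_4$&$D_m$, $m$ odd\\\hline
wild branch&$D_5$&$D_3$&$D_3$&$A_4$&$Z_3$&$Z_2$\\
tame branch&$Z_3$&$Z_4$&$Z_5$&$Z_5$&$Z_2$&$Z_m$\\\hline
\end{tabular}
\end{center}
The tame branches lie on mirrors. An element of order $p$ fixes one branch, which is wild, and its mirror lies in that direction at distance $1/(p-1)$. We call the groups of the last two columns {\it tip groups}.

\para{2.6}{\sl Klein groups.}
Let $p=2$. The three mirrors of $V=\{\pm z,\pm1/z\}$ are at distance $1/2$, in three different directions, from the point $c_V$ given by the disc $v(z-1)\geq1/2$. We call $c_V$ the {\it center} of $V$, and the three segments from $c_V$ to the mirrors its {\it spokes}. The fixed set of $V$ is the ball of radius $1/2$ about $c_V$. The normalizer $S_4$ acts on the residue line at $c_V$ through $S_3$, and fixes only $c_V$.

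\smallskip
{\bf Lemma.} {\sl Let $p=2$ and let a finite group $G$ fix $y$.

{\rm(1)} If the mirror $M$ of an involution of $G$ has $d(y,M)<1/2$, then the mirrors of the other involutions are at distance $>1/2$ from $y$, and $G$ preserves $M$.

{\rm(2)} If $y=c_V$ with $V\subset G$, then the mirrors of the involutions outside $V$ are at distance $>1/2$ from $y$, and $G$ normalizes $V$.}
\pf Two distinct involutions of $G$ can be written $1/z$ and $\zeta^2/z$, with $\zeta\neq\pm1$ a root of unity. Their mirrors are at distance $2-2v(\zeta-1)\geq1$, with equality only if they commute. Both assertions follow, since $V$ is its own centralizer.\qed

\para{2.7}
For a group $G$, let $\Wt_G$ be the union of its mirrors and, if $p=2$, of the spokes of its Klein subgroups.

\smallskip
{\bf Lemma.} {\sl If $G\neq1$ is finite and is not a tip group, then $\Wt_G$ is connected.}
\pf We may assume that $G$ is not cyclic. The mirrors of elements whose order is not a power of $p$ contain every fixed point of $G$. For odd $p$, each remaining mirror is reversed by an involution of $G$, and so meets the mirror of that involution.

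Let $p=2$. In $D_n$, with $n$ even, each reflection generates a Klein group with $-z$. In $A_4$, $S_4$ and $A_5$, spokes join the mirror of each involution to the center of a Klein group normalized by an element of order $3$. This center lies on the mirror of that element.\qed

\sect{3. The web of a discontinuous group}

\para{3.1}
Fix a uniformization, and put $\Wt=\Wt_\Gamma\cap\Omega$ and $W=W_\Gamma=\varpi(\Wt)$. The stabilizers of points near $y$ lie in $\Gamma_y$, so $\Wt=\Wt_{\Gamma_y}$ near $y$. Hence $W$ is a finite graph, and its classical points are the branch points.

By (2.4.1), the germ determines the distances from $y$ to the mirrors of $\Gamma_y$. Now $y\in\Wt$ if and only if one of these distances is $0$, or $p=2$ and two distinct commuting involutions have distances with sum $1$. Thus:
$$\text{\sl whether $x$ belongs to $W$ depends only on the germ at $x$.}\leqno(3.1.1)$$

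Let $S\subset\Wt$ be the set of points with non-cyclic stabilizer. Near $y\in\Wt\setminus S$, the set $\Wt$ is a single mirror with pointwise stabilizer $\Gamma_y$, and $\varpi$ is injective on it. We label its image by $|\Gamma_y|$.

It remains to describe $\varpi(S)$. By 2.5, a point of $S$ whose stabilizer has order prime to $p$ gives a tame vertex, and one whose stabilizer is a tip group gives a tip as in (W1). These points are isolated in $S$. We show that every other component of $\varpi(S)$ consists of a wild vertex and three legs, whose lengths are the reaches in Table 2. In doing so we list at each point the orbits of branches under the full stabilizer. The finite tree we describe therefore covers the component, and so equals it.

We shall use the quotient map of $D_n$:
$$w=z^n,\qquad\xi=w+w^{-1},\qquad\xi-2=(w-1)^2/w.\leqno(3.1.2)$$
If $p\mid n$, it sends $\Wt_{D_n}$ onto the tripod spanned by $\xi=2,-2,\infty$.

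\para{3.2}{\sl Wild vertices for odd $p$.}
A remaining point of $S$ is fixed by some $D_p$, which we put in standard form. It then lies on $[1,-1]$, within $1/(p-1)$ of the Gauss point $o$.

At distance $<1/(p-1)$ from the axis, every stabilizer has a non-trivial normal $p$-subgroup. So it is cyclic or dihedral and preserves the axis. Hence $\Gamma_o=D_n$, where $n$ is the label of the axis, and $D_n$ contains the stabilizers of the points of its reflection mirrors at distance $<1/(p-1)$ from $o$.

At distance exactly $1/(p-1)$ the stabilizer is either $D_p\subset D_n$, or a group of Table 3 whose wild branch has stabilizer $D_p$. Beyond this point $W$ continues as one edge with cyclic stabilizer. Its label is $2$ in the first case, and is given by the last row of Table 3 in the second. We obtain the triples of Table 1. By (3.1.2), the disc $v(z-1)\geq1/(p-1)$ maps onto $v(\xi-2)\geq2r_n$, which gives the reaches.

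\para{3.3}{\sl Wild vertices for $p=2$.}
A remaining point of $S$ is fixed by a Klein group, and by Lemma 2.7 it is joined in $S$ to the center of that group. We describe the two extremities of a spoke.

Let a spoke end at $o$, on a mirror labelled $n$. By Lemma 2.6(1), $\Gamma_o=D_n$, and this group contains the stabilizers of all points of the spokes ending at $o$, except their centers. In standard form these centers are the discs $v(z-\zeta)\geq1/2$ with $\zeta^{2n}=1$. They map onto the discs $v(\xi\mp2)\geq2v(n)$. So the image of these spokes is:
\begin{itemize}
\item if $v(n)=1$, a segment of length $2$, which we call a {\it short cell};
\item if $v(n)\geq2$, a tripod with legs $2$, $2v(n)-2$, $2v(n)-2$, a {\it long cell}.
\end{itemize}
The mirror is folded at $o$, so $W$ continues there as one edge labelled $n$.

At a center $c_V$, Lemma 2.6(2) gives $V\subset N\subset S_4$ for $N=\Gamma_{c_V}$. The branches of $\Wt$ are the three spokes and, if $N\supset A_4$, two branches common to the mirrors of order $3$. The group $A_4$ fixes the latter up to distance $1/2$. By 2.5 and 2.6, the stabilizer is $A_4$ strictly between, and is $A_4$ or $A_5$ at distance $1/2$. The image is an {\it odd segment} of length $12\cdot\frac12=6$, after which $W$ continues as one edge labelled $3$ or $5$.

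A spoke is preserved by an element of $N\setminus V$ if and only if the label of its mirror is divisible by $4$. The pieces meeting at $\varpi(c_V)$ are therefore:
$$\begin{array}{llll}
N=V:&\text{three short cells};&N=A_4:&\text{a short cell, two odd segments};\\
N=D_4:&\text{a long cell, a short cell};&N=S_4:&\text{a long cell, an odd segment}.
\end{array}$$
The first line gives the vertices with $4\nmid n$. The second line gives the possible continuations of the two lateral legs of a long cell, hence the vertices with $4\mid n$. Adding lengths gives the reaches.

This proves (W1). It also proves (W2), because every edge has a non-empty open part outside $\varpi(S)$.

\para{3.4}{\sl Stabilizers outside $\Wt$.}
Let $y\notin\Wt$ have $\Gamma_y\neq1$. Then $\Gamma_y$ is a $p$-group. By Lemma 2.7, $\Wt_{\Gamma_y}$ lies in a single direction from $y$, the {\it inward} branch. It is fixed by $\Gamma_y$, so it is the only branch at $y$ above its image.

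At a non-classical point $y_0\in\Wt$, call a branch {\it outward} if it is not in $\Wt$ and is not a wild branch above a tip. By 2.5 and Lemma 2.7, no mirror of $\Gamma_{y_0}$ lies in an outward direction. With $\sigma$ running over $\Gamma_{y_0}\setminus\{1\}$, put
$$h(y_0)=\max_\sigma i_\sigma(y_0),\qquad\rho'(y_0)=h(y_0)+\sum_\sigma i_\sigma(y_0).$$

{\bf Lemma.} {\sl Let $[y_0,y]$ leave $y_0$ outward, have interior disjoint from $\Wt$, and have length $s$ with $0<s\leq h(y_0)$.

{\rm(1)} If $y\notin\Wt$, then $\Gamma_y=\{1\}\cup\{\sigma\in\Gamma_{y_0}: i_\sigma(y_0)\geq s\}$, and the inward branch points to $y_0$.

{\rm(2)} If $y\in\Wt$, then $y$ lies above a tip, and the segment arrives by a wild branch.

{\rm(3)} The image path is locally injective. If $s=h(y_0)$, its length is $\rho'(y_0)$.}
\pf We have $i_\sigma(y)=i_\sigma(y_0)-s$ for $\sigma\in\Gamma_{y_0}\setminus\{1\}$. So some $\sigma$ fixes $y$, and its mirror lies in the direction of $y_0$. If $y\in\Wt$, that branch is therefore not outward, which is (2).

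If $y\notin\Wt$, that branch is inward. The group $\Gamma_y$ fixes the path from $y$ to the connected set $\Wt_{\Gamma_y}$, and this path contains $y_0$. Hence $\Gamma_y\subset\Gamma_{y_0}$, and (1) follows.

At each interior point exactly one of the two branches is inward, so the image is locally injective. Its length is $\int|\Gamma_y|\,ds$, which gives (3).\qed

\para{3.5}{\bf Lemma.} {\sl We have $\rho'=\rho\circ\varpi$. A point $\varpi(y_0)$ of positive width is simple if and only if the maximum $h(y_0)$ is attained on just one subgroup of order $p$.}
\pf For a cyclic stabilizer $Z_m$, the identity $\prod_{\zeta\neq1}(1-\zeta)=m$ gives $\rho'=r_m$. In particular, $z\mapsto z^m$ splits exactly at distance $>r_m$ from $[0,\infty]$.

On the legs in 3.2 and on the cells in 3.3, we may compute in $D_n$. There $\rho'$ is the distance from the tripod beyond which (3.1.2) splits. Consider a closed disc whose boundary point is at distance $s$ from the tripod, and projects to a point at distance $t$ from its vertex. The double cover splits if and only if the distance to $[2,-2]$ exceeds $r_2$. The disc then lifts isomorphically to the $w$-line. Since $dw/w=d\xi/\sqrt{\xi^2-4}$, the lift is at distance $s$ from $[0,\infty]$ for the principal leg, and $s+t/2$ for a lateral leg. The cover $w=z^n$ splits if and only if this distance exceeds $r_n$. So $\rho'=r_n$ on the principal leg, and $\rho'=\max\{r_2,r_n-t/2\}$ on the lateral ones. On a short cell this gives $2$.

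At a center, and above an odd segment at distance $s$ from the center, three involutions have $i_\sigma=\frac12-s$ and all other elements have $i_\sigma=0$. So $\rho'=2-4s$, while the distance in $X$ is $12s$. These values agree with Table 2.

For odd $p$ the second assertion holds because $p$-subgroups are cyclic. For $p=2$ the maximum is attained three times at centers and above odd segments, and these are the excluded points. Every other point of positive width is at distance $<1/2$ from the mirror of an involution, and Lemma 2.6(1) applies.\qed

\para{3.6}
The {\it collar} of a web is the union of $W$ and of all locally injective paths which start at a point $x\in W$, have interior outside $W$, and have length $\leq\rho(x)$.

\smallskip
{\bf Proposition.} {\sl $W_\Gamma$ is a web, and the germs outside its collar are trivial.}
\pf Let $\sigma$ of order $p$ fix $y$, where either $y\notin\Wt$ or $y$ lies above a tip. Follow the path from $y$ towards $M(\sigma)$ until it next meets $\Wt$, at $y_0$. The branch at $y_0$ towards $y$ is fixed by $\sigma$ and does not point to $M(\sigma)$. By 2.5 it is outward. Also $d(y_0,y)\leq i_\sigma(y_0)$, so $\varpi(y)$ lies in the collar.

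If $y$ lies above a tip, then $d(y_0,y)=i_\sigma(y_0)$, and the stabilizers just before $y$ equal $\langle\sigma\rangle$. By Lemma 3.4, $h(y_0)=i_\sigma(y_0)$, and the maximum is attained only on $\langle\sigma\rangle$. By Lemma 3.5 the image of $[y_0,y]$ is a stalk, which proves (W3).

Let a bridge from $x$ to $x'$ have length $L\leq\rho(x)+\rho(x')$. We may assume $\rho(x)>0$, so that a lift of the bridge starts outward. If $L\leq\rho(x)$, Lemma 3.4 shows that the reversed bridge leaves a tip by its wild branch and then follows the inward branches. So it is the stalk of that tip. If $L>\rho(x)$, then $\rho(x')>0$ as well. At the interior point at distance $\rho(x)$ from $x$, the inward branch would then point both ways along the bridge. This proves (W4).\qed

\sect{4. Construction of uniformizations}

\smallskip
Let $\U(X,W)$ be the set of classes of uniformizations of $X$ with web $W$. Call a non-empty web {\it full} if it has no tips and $X\setminus W$ is a disjoint union of open discs. In this section we prove that $\U(X,W)$ has exactly one element when $W$ is full.

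\para{4.1}{\bf Lemma.} {\sl If $W_\Gamma$ is full, then $\Wt$ is connected, and its closure contains the limit set.}
\pf At $y\in\Omega\setminus\Wt$, exactly one branch lies above the branch at $\varpi(y)$ which points to $W$. This is clear if $\Gamma_y=1$; otherwise it is the inward branch. Suppose a segment joined two points of $\Wt$ through its complement. At a point whose image is farthest from $W$, it would have two such branches. So $\Wt$ is connected. Limit points are accumulation points of the orbit of any non-classical point, hence of $\Wt$.\qed

\para{4.2}{\sl Webs without vertices.}
Let $W$ be a line or a circle, labelled $m$. For a uniformization with this web, $S$ is empty, and by Lemma 4.1 there is a single mirror $[0,\infty]$. An element reversing it would have another mirror. So $\Gamma$ consists of maps $z\mapsto cz$ and has torsion subgroup $Z_m$. Thus $\varpi$ is $z\mapsto z^m$, followed by an isomorphism $\P^1\to X$ taking $0,\infty$ to the ends, or by the Tate uniformization. This proves uniqueness, and the same formula proves existence.

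\para{4.3}{\bf Lemma.} {\sl For each ordered triple $\tau$ of Table 1 there is a uniformized line $P_\tau$, defined over a finite extension of $\Q_p$, whose web is a tripod with labels $\tau$. If $\Gamma$ is any discontinuous group and $S_0$ is a component of $S$ above a vertex of type $\tau$, then a M\"obius transformation carries $S_0$ and its stabilizer to the corresponding objects for $P_\tau$, respecting the order of the legs.}
\pf Let $H\subset G$ be finite groups fixing $y$, with $H=G_\beta$ for a branch $\beta$ at $y$. Let $D$ be the open disc in the direction $\beta$. Then $H\backslash D$ is an open disc both in $H\backslash\P^1$ and in $G\backslash\P^1$. Suppose a uniformized line contains a neighborhood of its complement in $H\backslash\P^1$, with that cover. By Lemma 2.3 we may replace this complement by the complement in $G\backslash\P^1$.

Start from $\P^1\to G_0\backslash\P^1$. Here $G_0$ is the spherical group for a tame triple, $V$ or $A_4$ if $p=2$ and $4\nmid n$, and $D_n$ otherwise. Moving outwards along each leg, make the replacements called for by 3.2 and 3.3. For odd $p$ the pairs $(H,G)$ are $(D_p,G)$ with $G$ in Table 3. For $p=2$ they are $(D_4,S_4)$ at a center, $(A_4,A_5)$ at the end of an odd segment, and $(V,D_m)$ with $m\equiv2\bmod4$ at the end of a spoke. At each step the closed disc $\P^1\setminus D$ has stabilizer $H$ in the preceding finite group, and its distinct translates are disjoint. So the replacement is possible. The result has genus $0$, and by (3.1.1) it has the required web.

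In each pair, $G$ exists and is determined by $H$, $y$ and its isomorphism type. This is clear for $(D_4,S_4)$ and $(V,D_m)$. In the other cases $H$ is a Sylow normalizer in $G$, so all pairs of the given type are conjugate. Moreover $H$ has index $2$ in its normalizer in $\PGL(2,\C_p)$, which exchanges the two extremities of the segment fixed by $H$. Hence there is exactly one $G$ for each extremity.

Now let $S_0$ be given. We conjugate its group $G_0$ to the one used above. We can match the legs, since an index-preserving permutation of the three branch points of $G_0$ lifts to its normalizer. By the last paragraph, a lift of the tripod $\varpi(S_0)$, with all its stabilizers, then agrees with one for $P_\tau$. These stabilizers generate the stabilizer of $S_0$ \cite[I.4.1]{Ser80}, and the translates of the lift cover $S_0$.

For $P_\tau$ we have $S=S_0$ by Lemma 4.1. So its group is generated by finitely many matrices with algebraic entries.\qed

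\para{4.4}{\sl Sewing.}
Let $W$ be full with at least one vertex, and let $E$ be the set of its edges of finite length. Take a copy of $P_\tau$ for each vertex. For a half-edge $j$ labelled $m$, the part of $P_\tau$ beyond the reach $\ell_j$ is an open disc. A component of its preimage is $\{|z_j|<1\}$, where $z_j$ is a M\"obius coordinate with zero and pole at the extremities of the mirror. We fix the coordinate $u_j=z_j^m$ on this disc of $P_\tau$.

Let $\m$ be the open unit disc of $\C_p$, and let $q\in(\m\setminus0)^E$. For each edge $e=\{j,j'\}$, remove the discs $|u_j|\leq|q_e|$ and $|u_{j'}|\leq|q_e|$, and identify the remaining annuli by
$$u_ju_{j'}=q_e.$$
Call the resulting curve $X_q$. The covers $u_j^{1/m}$ and $u_{j'}^{1/m}$ agree, so Lemma 2.3 uniformizes $X_q$. By (3.1.1) its web is full, is identified with $W$ as a labelled graph, and gives $e$ the length $v(q_e)+\ell_j+\ell_{j'}$.

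\smallskip
{\bf Lemma.} {\sl Every uniformized curve whose web is full, and is identified with $W$ as a labelled graph, is isomorphic with these data to some $X_q$.}
\pf Let $S_0$ be a component of $S$, with stabilizer $\Delta$. Remove the other components of $S$ from $\Omega$, and let $U$ be the component containing $S_0$. By Lemma 4.1, $U$ consists of $S_0$, the open segments of mirrors of $\Delta$ issuing from it, and all the open discs of $\P^1$ attached to these. Hence, by Lemma 4.3, $\Delta\backslash U$ is $P_\tau$ minus closed discs $|u_j|\leq\text{const}$.

The sets $U$ cover $\Omega$, and two of them meet only in the annulus over a common edge. So $X$ is glued from the quotients $\Delta\backslash U$ along annuli. Above such an annulus, $z_j$ and $z_{j'}$ are M\"obius coordinates with the same zero and pole, in opposite order. Their product is therefore constant.\qed

\para{4.5}{\bf Proposition.} {\sl If $W$ is full, then $\U(X,W)$ has exactly one element.}
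\pf By 4.2 we may assume that $W$ has a vertex. Then $W$ is the skeleton of the stable model of $X$, marked by the ends. The special fibre $C_0$ consists of lines with three special points each. Its universal deformation has one parameter $\lambda_e$ for each node, the local equation there being $xy=\lambda_e$ \cite{DM69,Knu83}. Thus:

\smallskip
(4.5.1) {\sl Pointed Mumford curves with an identification of the skeleton with the graph $W$ are parametrized bijectively by $\lambda\in(\m\setminus0)^E$. The edge $e$ has length $v(\lambda_e)$.}

\smallskip
Let $\lambda(q)$ be the parameter of $X_q$. We show that it is given by power series. Take the semistable model of $P_\tau$ whose components correspond to the vertex and to the extremities of the three reaches. Then $u_j$ is a formal parameter at a smooth point of the special fibre. All these data can be defined over $\O_K$, with $K/\Q_p$ finite. Formal patching with the rings $\O_K[[q,u_j,u_{j'}]]/(u_ju_{j'}-q_e)$ (cf.\ \cite[\S2]{IN97}) gives a pointed semistable curve over $\O_K[[q]]$ whose fibre at $q$ is $X_q$. Its stabilization deforms $C_0$. Hence $\lambda_e\in\O_K[[q]]$.

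Choose $c_e$ with $v(c_e)=\ell_j+\ell_{j'}$. Comparing lengths gives
$$|\lambda_e(q)|=|c_eq_e|\qquad\text{for all }q\in(\m\setminus0)^E.$$
So $\lambda_e=c_eq_e\varepsilon_e$, where the power series $\varepsilon_e$ has absolute value $1$ on the open polydisc. Such a series is a unit of $\O_{\C_p}[[q]]$. The substitution $q_e\mapsto q_e\varepsilon_e$ has invertible linear part, so it is an automorphism of this ring. Therefore $q\mapsto\lambda(q)$ is a bijection from $(\m\setminus0)^E$ onto $\{0<|\lambda_e|<|c_e|\}$. This region is exactly the one defined by (W2), so $\U(X,W)$ is not empty.

Given two uniformizations, Lemma 4.4 provides isomorphisms $X\cong X_q$ and $X\cong X_{q'}$. Then $\lambda(q)=\lambda(q')$, so $q=q'$. The two isomorphisms differ by an automorphism which is trivial on $C_0$. It is the identity, because the automorphism scheme of a stable curve is unramified. Hence the uniformizations are equivalent.\qed

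\sect{5. Proof of Theorem A}

\smallskip
By Proposition 3.6, it remains to show that $\U(X,W)$ has one element for every web. For $W=\emptyset$ this is Mumford's theorem.

\para{5.1}{\sl Cutting.}
Let $A=\{r<|u|<r^{-1}\}$ be an annulus in $X$ of one of two kinds.
\begin{itemize}
\item $A$ is disjoint from the collar. We put $m=1$.
\item The collar meets $A$ exactly in the skeleton of $A$, which lies on an edge with label $m$ prime to $p$, away from tips and reaches.
\end{itemize}
By \S3, any uniformization with web $W$ has over $A$ the germs of $u^{1/m}$.

Remove $\{|u|=1\}$. Complete the annulus $\{r<|u|<1\}$ to the disc $\{r<|u|\leq\infty\}$, and the annulus $\{1<|u|<r^{-1}\}$ to the disc $\{|u|<r^{-1}\}$. If $m>1$, prolong $W$ to new ends $u=\infty$ and $u=0$. We obtain $(X',W')$, with one or two components. The stalks are untouched, the cut edge has become infinite, and no new bridges appear. So $W'$ is a web.

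Using the cover $u^{1/m}$, Lemma 2.3 carries uniformizations from $X$ to $X'$ and back. It preserves the germs on the common part, and the other germs are prescribed by the web. By (3.1.1) and Lemma 2.2,
$$\U(X,W)\cong\U(X',W').$$

By (W4), a point of the collar outside $W$ is reached by only one of the paths in 3.6, and such a path returns to $W$ only if it is a stalk. So the collar is obtained by attaching trees to $W$, some of whose extremities are tips.

First cut $W$ close to each tip. Every tip now starts a ray leading to an end, and every component of the collar retracts onto a component of the web without tips. Next take a finite skeleton containing the web and the stalks. Cut it just outside the collar, on each branch by which it leaves the collar. On each resulting curve, the web is either empty, or the union of a full web and finitely many rays starting at tips.

\para{5.2}{\bf Lemma.} {\sl In the latter case, let $W'$ be obtained by deleting one such ray. Then $W'$ is a web, and $\U(X,W)\cong\U(X,W')$.}
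\pf Let $x$ be the tip. The ray is the only part of $W$ in a closed disc $B$ with boundary point $x$. A bridge of $W'$ cannot enter $B$, so $W'$ is a web. Choose a coordinate $u$ on a slightly larger disc, with $B=\{|u|\leq1\}$ and with the ray ending at $u=0$.

For a uniformization with web $W$, the stabilizer $G$ above $x$ is the tip group determined by the label. For one with web $W'$ it is $G=Z_p$, by Lemmas 3.4 and 3.5, because the foot is simple. In both cases $G$ acts faithfully on the residue line, and the germs on $B\setminus\{x\}$ are prescribed by the web. The extension of $\H(x)$ is unramified, so it is determined by the cover of residue lines.

This cover is wildly branched at $\bar u=\infty$, and elsewhere at most at $\bar u=0$. For each $G$ it is therefore obtained from one fixed cover by a substitution $\bar u\mapsto\alpha\bar u$, with $\alpha\in\overline\F_p^\times$. Every $\alpha$ is realized over a neighborhood of $B$, by identifying that neighborhood with a disc in $G\backslash\P^1$. The inertia group at $\infty$ has order $p$ and acts by translations. So the completed extension there is
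$$w^p-w=c\,\alpha\bar u,\leqno(5.2.1)$$
with a constant $c\neq0$. Thus the same extensions occur for both groups.

The extension (5.2.1) determines $\alpha$ up to $\F_p^\times$, and this determines the residue cover. That is clear for $Z_p$ and for $p=2$. For $A_4$ and $p=3$, the substitution $\bar u\mapsto-\bar u$ is induced by the normalizer $S_4$, which acts faithfully on the same residue line.

Apply 2.1 to the compositum of two such covers. It shows that their extensions (5.2.1) agree if and only if their components over a thin annulus $\{1<|u|<1+\epsilon\}$ are isomorphic, and if and only if their germs along its skeleton agree. Lemma 2.3 therefore converts a uniformization with web $W$ into one with web $W'$, and conversely, without changing the germs outside $B$. In either case these germs determine all the others. Lemma 2.2 gives the bijection.\qed

\para{5.3}
By 5.1 and Lemma 5.2 we are reduced to webs which are empty or full. Mumford's theorem and Proposition 4.5 complete the proof of Theorem A.\qed

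\sect{A. Appendix: Signatures}

\para{A.1}{\sl Reduction to graphs.}
Let $\mathcal T_p$ be the set of triples in Remark (2) of 1.3. It contains $(2,2,n)$ for all $n\geq2$. Call a labelled graph with nodes of valency $1$ and $3$ {\it admissible} if the labels at each trivalent node belong to $\mathcal T_p$.

An admissible graph with first Betti number $\leq g$ gives a web in genus $g$ with the same ends. Give its finite edges large integer lengths. At each node $(n,n,m)$ not in Table 1, turn the first segment of length $r_n$ of the edge $m$ into a stalk. Add long unlabelled arcs at distinct points, to make the graph connected of genus $g$. Then apply (4.5.1); a single line, or the empty graph, is realized directly.

A circle labelled $2$, with legs labelled $e_i$, proves Theorem B for $g\geq1$.

Conversely, a web on $\P^1$ gives an admissible forest. Join each tip to its foot, and slide the feet to distinct points of edges with label divisible by $p$.

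Call an {\it expansion} the replacement of an entry $x$ of a multiset by $y,z$, where $(x,y,z)\in\mathcal T_p$. Every tree with a trivalent node has two leaves at one such node. So the signatures of genus $0$ are exactly the multisets obtained from paired ones by expansions.

\para{A.2}{\sl The listed multisets occur.}
For odd $p$, each cap consists of the leaves of an admissible tree, apart from one further leaf labelled $2$. For $\{f,f',f''\}$ use the nodes $(3,f,f')$ and $(3,f'',2)$. Join two such trees by a chain of nodes $(2,2,e_i)$. This gives (1). Cases (2) and (3) use one node, or the two nodes $(3,f,f')$ and $(3,f'',f''')$.

Let $p=2$. A pair $\{4k,4k\}$ is an expansion of $3$. Hence each cap comes from a tree whose further leaf has any prescribed label $o\equiv2\bmod4$. Since $(o,o,e)\in\mathcal T_2$ for all $e$, we get (1) and (4c) as before. Odd entries can be attached to any even edge, which gives (4a) and (4b).

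It remains to show that the list is stable under expansion.

\para{A.3}{\sl Stability for odd $p$.}
The new pair $\{y,z\}$ contains a cap, except for $3l\mapsto\{f,f'\}$ when $p=3$. That expansion turns a cap containing $3l$ into a multiset containing a cap. So having two disjoint caps is preserved.

Expanding a paired multiset gives a triple and pairs. The triple contains two disjoint caps, unless it is $(3,3,5l)$ with $p=5$ or $(3l,f,f')$ with $p=3$.

In (2) and (3), expanding an entry of the paired part creates a further triple, hence a second cap. If we expand one of the other entries, then both the new pair and the entries left over contain a cap, unless $p=3$ and $x=3l$. In that case the new pair is $\{f'',f'''\}$, which gives (3), or one of $\{2,2\}$, $\{2,f''\}$, $\{2,3l\}$, which gives two disjoint caps.

\para{A.4}{\sl Stability for $p=2$.}
Write $O$, $Q$, $T$ for an entry which is $\equiv2\bmod4$, divisible by $4$, or in $\{3,5\}$ respectively. Let (C) be the property of containing a cap and, outside it, a cap or an $O$. The expansions are of four kinds:
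\begin{itemize}
\item[($\alpha$)] an odd entry is added to a multiset having an even entry;
\item[($\beta$)] an entry is replaced by a cap;
\item[($\gamma$)] an entry $Q$ or $T$ is replaced by $\{O,T\}$;
\item[($\delta$)] an odd entry is replaced by $\{4k,4k\}$.
\end{itemize}

Property (C) is preserved. For ($\gamma$), the rest of an affected cap contains an even entry or a $T$, which forms a cap with one of the new entries. For ($\delta$), an affected cap has one $H$ replaced by another. The other two kinds are clear.

In (4b), deleting any entry leaves a cap, so ($\beta$) and ($\gamma$) lead to (C). Adding a pair of equal even entries to a multiset (4b) also gives (C). Hence ($\alpha$) and ($\delta$) lead to (4b) or (C).

Finally let $\mathbf e$ be paired or as in (4a). Expansions by a triple $(n,n,\text{odd})$ with $n$ even lead to (4a). So let $(x,y,z)$ belong to Table 1.

If $x$ is repeated in $\mathbf e$, the result contains this triple, and its other even entries are paired. The triple satisfies (C) unless it is $(Q,T,T)$, and then the result satisfies (4b) or (C).

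Otherwise $x$ is odd and $\mathbf e$ contains an even pair $\{n,n\}$. The new pair is $\{O,T\}$, $\{Q,O\}$ or $\{Q,T\}$. Together with $\{n,n\}$ it satisfies (C), except for $\{Q,T\}$ with $4\mid n$. In that case the result again satisfies (4b) or (C). This proves Theorem B.\qed

\end{document}
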